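\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\la}{\lambda}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}

\begin{document}
\title{Removable and irremovable dynamical $r$-matrices for the constrained flows of the Jaulent-Miodek and coupled KdV hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the constrained flows, of any order and with any number of sources, of the Schr\"odinger problem whose potential has degree $d$ in the spectral parameter. They are separable and possess a dynamical $r$-matrix. We determine when the dependence on the dynamical variables can be removed. For the Jaulent-Miodek hierarchy, $d=2$, an explicit gauge transformation removes it for all orders at once. For $d\ge3$ and at least two degrees of freedom it cannot be removed. In that case no algebraic Lax matrix of the flow, whatever its size, is governed by a non-dynamical solution of the classical Yang-Baxter equation with at most a simple pole on the diagonal. Neither skew-symmetry nor non-degeneracy of the $r$-matrix is assumed.
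\end{abstract}

\section{Introduction}

Separation variables and classical $r$-matrices are two basic tools in the study of finite-dimensional integrable Hamiltonian systems (FDIHS). A Lax matrix with commuting eigenvalues always has an $r$-matrix, provided the latter may depend on the dynamical variables \cite{BV}. The link with Lie algebras and factorization problems \cite{STS}, however, requires a numerical $r$-matrix, that is, one which does not depend on them. It is therefore important to know whether the dependence belongs to the system or only to the chosen Lax matrix. For the Calogero-Moser models of type $A$ it can be gauged away \cite{HY,FP}, and for some other root systems there are obstructions \cite{FW}. Those obstructions concern momentum-independent gauge transformations of one given Lax matrix.

Zeng \cite{Z} obtained a dynamical $r$-matrix and a dynamical Yang-Baxter equation for two constrained flows of the Jaulent-Miodek (JM) hierarchy \cite{JM}, and separated the variables for one of them; see also \cite{ZH}. Dynamical $r$-matrices of the same shape occur for the polynomial potentials separable in elliptic and parabolic coordinates \cite{EEKT}, where the question of their Lie-algebraic origin was raised. They were put in a general form in \cite{KRT,T}. Separability is now known for all stationary coupled KdV systems \cite{SBM}, and separable reductions are known for a wider family of equations \cite{BKM}. When the genus of the separation curve exceeds the number of degrees of freedom, the motion takes place on a stratum of the Jacobian and branches in complex time \cite{V,AbF}. Branching alone does not exclude a numerical $r$-matrix, because the entries of a Lax matrix may branch too, or may be single-valued functions of branching coordinates.

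In this paper we settle the question for the constrained flows of all coupled KdV hierarchies. Sections 2 and 3 first extend the results of \cite{Z} to every order and every degree. The $r$-matrix and separation formulas so obtained are of the kind given in \cite{KRT,SBM}. We derive them because we need them for the Jacobi-Ostrogradsky bracket of the flows. The main result is the Theorem at the end of this section. We know of no earlier result which, like its second part, excludes a numerical $r$-matrix for Lax matrices of all sizes.

All variables are complex. For $d\ge1$ consider the eigenvalue problem \cite{AF}
\begin{equation}\label{U}
\begin{pmatrix}\psi_1\\ \psi_2\end{pmatrix}_x=U\begin{pmatrix}\psi_1\\ \psi_2\end{pmatrix},\qquad
U=\begin{pmatrix}0&1\\ Q(\la)&0\end{pmatrix},\qquad
Q(\la)=-\la^d+\sum_{i=0}^{d-1}w_i\la^i .
\end{equation}
It leads to the KdV hierarchy for $d=1$ and to the JM hierarchy for $d=2$. Fix $k\ge0$ and a polynomial $f(\la)=-\la^{2k+d}+\cdots$ with constant coefficients. The equation
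\begin{equation}\label{b}
\mathcal F[b]\equiv\tfrac14b_x^2-\tfrac12bb_{xx}+Qb^2=f,\qquad b=-\la^k+\sum_{i\ge1}b_i\la^{k-i},
\end{equation}
determines the $b_i$ recursively as differential polynomials in the $w_i$. Take $N\ge0$ distinct numbers $\la_j$, and put $\Lambda=\mathrm{diag}(\la_1,\dots,\la_N)$ and $\Psi_s=(\psi_{s1},\dots,\psi_{sN})^T$. The constrained flow of order $k$ is
\begin{equation}\label{flow}
\Psi_{1x}=\Psi_2,\qquad \Psi_{2x}=Q(\Lambda)\Psi_1,\qquad
b_{k+1+i}+\tfrac12\langle\Lambda^i\Psi_1,\Psi_1\rangle=0,\quad i=0,\dots,d-1 .
\end{equation}
The flows of \cite{Z} correspond to $d=2$, $f=-\la^{2k+2}$, $w_1=q$, $w_0=r$. We write $n=N+k$, and denote by $(\cdot)_+$ and $(\cdot)_-$ the polynomial part of an expansion at $\la=\infty$ and the remainder.

Let $a_i=-\frac12b_{i,x}$ and $z=(b_1,\dots,b_k,a_1,\dots,a_k,\Psi_1,\Psi_2)\in\C^{2n}$. The Lax matrix is $M=\left(\begin{smallmatrix}A&B\\ C&-A\end{smallmatrix}\right)$, where
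\begin{equation}\label{M}
\begin{gathered}
A=\sum_{i=1}^ka_i\la^{k-i}+\frac12\sum_j\frac{\psi_{1j}\psi_{2j}}{\la-\la_j},\qquad
B=-\la^k+\sum_{i=1}^kb_i\la^{k-i}-\frac12\sum_j\frac{\psi_{1j}^2}{\la-\la_j},\\
C=\Big(\frac{f-A^2}{B}\Big)_++\frac12\sum_j\frac{\psi_{2j}^2}{\la-\la_j}.
\end{gathered}
\end{equation}
The function $F=A^2+BC$ has at most simple poles at the $\la_j$ and equals $f+O(\la^{k-1})$ at infinity. Hence
\begin{equation}\label{F}
F=f+\frac{h}{K},\qquad K(\la)=\prod_{j=1}^N(\la-\la_j),\qquad h(\la)=\sum_{i=0}^{n-1}h_i\la^i,
\end{equation}
where the $h_i$ are polynomials in $z$.

The flow (\ref{flow}) is equivalent to the following polynomial system for $z$:
\begin{equation}\label{ode}
\begin{gathered}
\Psi_{1x}=\Psi_2,\qquad \Psi_{2x}=Q(\Lambda)\Psi_1,\qquad B_x=-2A,\qquad A_x=C-QB,\\
Q=(f/B^2)_+=(C/B)_+ .
\end{gathered}
\end{equation}
Indeed, the constraints in (\ref{flow}) say that $B-b=O(\la^{-d-1})$. If $B-b$ has leading term $\epsilon\la^s$, then $\mathcal F[B]-f$ has leading term $2\epsilon\la^{k+d+s}$. So the constraints are equivalent to $\mathcal F[B]=f+O(\la^{k-1})$, which follows from (\ref{ode}) and (\ref{F}). Conversely, dividing this relation by $B^2$ gives $Q=(f/B^2)_+$. Dividing it by $B$ shows that $A_x+QB$ has the polynomial part of $C$, and the equations for $\Psi_1,\Psi_2$ show that it has the poles and residues of $C$.

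We shall see that the $h_i$ are in involution and that (\ref{ode}) has the Hamiltonian $H=-h_{n-1}$. Let $c$ be a non-zero linear functional on the polynomials of degree less than $n$, and set
\[
H_c=c(h)=\sum_i c(\la^i)h_i .
\]
The functions $H_c$ generate (\ref{ode}) and the flows commuting with it.

Write $L_1=L\otimes I$ and $L_2=I\otimes L$. An $r$-matrix structure is a relation
\begin{equation}\label{rb}
\{L_1(\la),L_2(\mu)\}=[r_{12}(\la,\mu),L_1(\la)]-[r_{21}(\mu,\la),L_2(\mu)] .
\end{equation}
The classical Yang-Baxter equation for a numerical, not necessarily skew-symmetric, $r$ is $\mathcal Y(r)=0$ \cite{BV}, where
\[
\mathcal Y(r)=[r_{12}(\la,\mu),r_{13}(\la,\nu)]+[r_{12}(\la,\mu),r_{23}(\mu,\nu)]+[r_{32}(\nu,\mu),r_{13}(\la,\nu)] .
\]
By a \emph{numerical Lax representation} of the flow of $H_c$ we mean a pair $(L,r)$ with the following properties.
\begin{itemize}
\item[(L1)] $L(\la;z)$ is a square matrix of any size. It is holomorphic for $\la$ in some disc $D$ and $z$ in some ball, and its entries are algebraic functions of $(\la,z)$.
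\item[(L2)] $r(\la,\mu)$ is independent of $z$ and meromorphic on $D\times D$, with at most a simple pole along $\la=\mu$. It satisfies (\ref{rb}) and $\mathcal Y(r)=0$.
\item[(L3)] $H_c$ is functionally dependent on finitely many invariants $\tr L(\nu)^s$, $\nu\in D$.
\item[(L4)] $\{L,H_c\}\not\equiv0$, that is, the Lax equation is not empty.
\end{itemize}
We do not require that $L$ be gauge equivalent to $M$, that it determine $z$, or that it produce all the integrals. Conditions (L2)--(L4) survive a local change of the spectral parameter. Trigonometric and elliptic $r$-matrices are therefore included, with $e^\la$ or $\wp(\la)$ as the parameter.

\begin{theorem}
{\rm(i)} If $d\le2$, the flow of every $H_c$ has a numerical Lax representation. For the JM hierarchy, and for all $k$, $N$ and $f$, one is given by
\begin{equation}\label{gauge}
\begin{gathered}
L=GMG^{-1},\qquad G=\begin{pmatrix}1&0\\ \ii(\la-\frac12w_1)&1\end{pmatrix},\\
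r_{12}(\la,\mu)=\frac{P}{\mu-\la}+\ii\,\sigma_3\otimes\sigma_- ,
\end{gathered}
\end{equation}
where $P$ is the permutation matrix, $\sigma_3=\mathrm{diag}(1,-1)$ and $\sigma_-=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$.

{\rm(ii)} If $d\ge3$ and $n\ge2$, then for all $k$, $N$, $\la_j$, $f$ and $c$ the flow of $H_c$ has no numerical Lax representation.
\end{theorem}

Part (i) is proved in Section 2, and part (ii) in Sections 3 and 4. At the end we show that neither the condition $n\ge2$ nor the algebraicity in (L1) can be dropped.

\section{The classical Poisson structure}

We first compute the Jacobi-Ostrogradsky symplectic form for all orders. Let $\res$ denote the coefficient of $\la^{-1}$ at infinity. By (\ref{b}),
\[
\delta\Big(\frac{b_x^2}{4b}+Qb+\frac fb\Big)
=b\,\delta Q+\frac{\mathcal F[b]-f}{b^2}\,\delta b+\Big(\frac{b_x\delta b}{2b}\Big)_x
=b\,\delta Q+\Big(\frac{b_x\delta b}{2b}\Big)_x .
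\]
Hence (\ref{flow}) is the Euler-Lagrange system of
\[
\mathcal L=\res\Big(\frac{b_x^2}{4b}+Qb+\frac fb\Big)+\tfrac12\langle\Psi_{1x},\Psi_{1x}\rangle+\tfrac12\langle Q(\Lambda)\Psi_1,\Psi_1\rangle .
\]
The first term has the variational derivatives $b_{k+1+i}$, so it is the usual conserved density up to a total derivative and a constant. The boundary term of $\delta\mathcal L$ is the Jacobi-Ostrogradsky form $\sum p\,dq$. It equals
\begin{equation}\label{Theta}
\Theta=\langle\Psi_2,d\Psi_1\rangle+\res\frac{b_x\,db}{2b}=\langle\Psi_2,d\Psi_1\rangle-\res\frac{A\,dB}{B},
\end{equation}
since the residue involves only $b_1,\dots,b_k$ and their first derivatives. As in \cite{KRT}, put $b=-\la^k(1+\sum\varphi_i\la^{-i})^2$. The residue becomes $-2\sum_{i=1}^k\varphi_{k+1-i,x}\,d\varphi_i$, so $d\Theta$ is symplectic on all of $\C^{2n}$. For $d=k=2$ and $f=-\la^6$ the residue is $-(\frac5{16}qq_x+\frac18r_x)\,dq-\frac18q_x\,dr$, which reproduces the momenta of \cite{Z}.

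Following \cite{S}, we introduce $u_l$ and $v_l$ by
\begin{equation}\label{uv}
B=-\frac RK,\qquad R(\la)=\prod_{l=1}^n(\la-u_l),\qquad v_l=A(u_l).
\end{equation}
Where the $u_l$ are distinct and different from the $\la_j$, these are local coordinates. They determine $A$ and $B$ by interpolation, and hence they determine $z$ up to the signs of the pairs $(\psi_{1j},\psi_{2j})$. The rational function $A\,dB/B$ has the residue $\psi_{2j}d\psi_{1j}$ at $\la_j$ and the residue $-v_l\,du_l$ at $u_l$. The residue theorem turns (\ref{Theta}) into
\begin{equation}\label{can}
\Theta=\sum_{l=1}^nv_l\,du_l .
\end{equation}
So the $u_l,v_l$ are canonical, with $\{u_l,v_m\}=\delta_{lm}$.

We use the divided differences $X[\la,\mu]=(X(\la)-X(\mu))/(\la-\mu)$ and $X[\la,\mu,\nu]$, and we set
\[
g(\la,\mu)=Q[\la,\mu],\qquad e_l(\la)=\frac{B(\la)}{B'(u_l)(\la-u_l)} .
\]
Multiplied by $K$, each of $dA,dB,dF$ is a polynomial in $\la$ of degree less than $n$. Differentiating $A(u_l)=v_l$, $B(u_l)=0$, $F(u_l)=v_l^2$ and interpolating, we find
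\begin{equation}\label{diff}
\begin{gathered}
dA=\sum_le_l\,(dv_l-A'(u_l)du_l),\qquad dB=-\sum_le_l\,B'(u_l)du_l,\\
dF=\sum_le_l\,(2v_ldv_l-F'(u_l)du_l).
\end{gathered}
\end{equation}
It follows at once that
\begin{equation}\label{inv}
\{A(\la),A(\mu)\}=\{B(\la),B(\mu)\}=\{F(\la),F(\mu)\}=0 .
\end{equation}
For $X=1,A,C$, partial fractions give
\[
\sum_le_l(\la)e_l(\mu)B'(u_l)X(u_l)=-B(\la)B(\mu)\,(X/B)_-[\la,\mu].
\]
Since $F'(u_l)-2v_lA'(u_l)=B'(u_l)C(u_l)$, we obtain from (\ref{diff})
\begin{equation}\label{BF}
\begin{aligned}
\{A(\la),B(\mu)\}&=B[\la,\mu],\\
\{B(\la),F(\mu)\}&=2B(\la)B(\mu)\,(A/B)[\la,\mu],\\
\{A(\la),F(\mu)\}&=-B(\la)B(\mu)\,(C/B-Q)[\la,\mu].
\end{aligned}
\end{equation}
Now $H=\lim_{\mu\to\infty}\mu\,(F(\mu)-f(\mu))/B(\mu)$. So (\ref{BF}) gives $\{B,H\}=-2A$ and $\{A,H\}=C-QB$, and $H$ is the Hamiltonian of (\ref{ode}). The conservation of $F$ then yields $C_x=2QA$, which completes the Lax equation $M_x=[U,M]$.

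Substituting $C=(F-A^2)/B$ and using (\ref{inv}), (\ref{BF}), we get the remaining brackets
\begin{equation}\label{BC}
\begin{gathered}
\{B(\la),C(\mu)\}=2A[\la,\mu],\qquad
\{A(\la),C(\mu)\}=-C[\la,\mu]+g(\la,\mu)B(\la),\\
\{C(\la),C(\mu)\}=2g(\la,\mu)(A(\mu)-A(\la)).
\end{gathered}
\end{equation}
Thus $M$ satisfies (\ref{rb}) with
\begin{equation}\label{rdyn}
r_{12}(\la,\mu)=\frac P{\mu-\la}-g(\la,\mu)\,S,\qquad S=\sigma_-\otimes\sigma_- .
\end{equation}

Next we derive the Yang-Baxter equation obeyed by (\ref{rdyn}). Put $E_1=(f/B^3)_+$, $E_2=(fA/B^3)_+$ and $\beta=2E_1[\la,\mu,\nu]$. We use $dQ=-2(fB^{-3}dB)_+$ and the rule $\big(X(\la)/(\la-\mu)\big)_+=X_+[\la,\mu]$. Then (\ref{BF}) and (\ref{BC}) give
\[
\{A(\mu),Q(\la)\}=-2Q[\la,\mu]+2B(\mu)E_1[\la,\mu],\qquad
\{C(\mu),Q(\la)\}=4E_2[\la,\mu]-4A(\mu)E_1[\la,\mu].
\]
As $[\sigma_-,M]=2A\sigma_--B\sigma_3$, this means that
\begin{equation}\label{Mg}
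\{M(\mu),g(\la,\nu)\}=-2Q[\la,\mu,\nu]\,\sigma_3+4E_2[\la,\mu,\nu]\,\sigma_--\beta\,[\sigma_-,M(\mu)] .
\end{equation}
Let $S_0=\sigma_-\otimes\sigma_-\otimes\sigma_-$, and let $S^{(i)}$ be the same product with $\sigma_3$ in the $i$-th place. For distinct $i,j,l$ we have $[P_{ij},S_{il}]=S^{(i)}-S^{(j)}$. This gives $\mathcal Y(r)=-2Q[\la,\mu,\nu](S^{(2)}-S^{(3)})$. Combining it with (\ref{Mg}), we arrive at
\begin{equation}\label{dybe}
\mathcal Y(r)+\{M_2(\mu),r_{13}(\la,\nu)\}-\{M_3(\nu),r_{12}(\la,\mu)\}=\beta\,[S_0,M_2(\mu)-M_3(\nu)] .
\end{equation}
The polynomial $E_1$ has degree $d-k$ if $k\le d$, and is zero otherwise. So the right-hand side, which is absent from Maillet's equation \cite{Ma}, vanishes exactly when $k\ge d-1$. For $d=2$ we have $\beta=2$ if $k=0$ and $\beta=0$ otherwise. Up to the sign of this term, these are the values found in \cite{Z} for $k=0,2$.

We now prove part (i) of the Theorem. For $d=1$ we have $g=-1$, so (\ref{rdyn}) is already numerical and $\mathcal Y(r)=0$. Let $d=2$. Then $g=w_1-\la-\mu$ and $\deg E_2\le1$, and (\ref{Mg}) reads
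\[
\{M(\mu),w_1\}=2\sigma_3-\beta[\sigma_-,M(\mu)] .
\]
In (\ref{gauge}) we have $G=I+\xi\sigma_-$ with $\xi(\la)=\ii(\la-\frac12w_1)$. Therefore $G^{-1}(dL)G=dM+d\xi\,[\sigma_-,M]$, and $\{L_1(\la),L_2(\mu)\}$ is the conjugate by $G(\la)\otimes G(\mu)$ of
\[
\{M_1(\la),M_2(\mu)\}+\ii\,[\sigma_-,M(\la)]\otimes\sigma_3-\ii\,\sigma_3\otimes[\sigma_-,M(\mu)] .
\]
Here the two terms containing $\beta$ have cancelled. So an $r$-matrix for $L$ is the conjugate of $P/(\mu-\la)-gS+\ii\sigma_-\otimes\sigma_3$. The conjugation fixes $S$, and it acts on the other terms by
\begin{align*}
\frac P{\mu-\la}&\mapsto\frac P{\mu-\la}-\ii\,\sigma_-\otimes\sigma_3+\ii\,\sigma_3\otimes\sigma_-+(\mu-\la)S,\\
\ii\,\sigma_-\otimes\sigma_3&\mapsto\ii\,\sigma_-\otimes\sigma_3+(w_1-2\mu)S .
\end{align*}
The total coefficient of $S$ is $(\mu-\la)-g+(w_1-2\mu)=0$. What remains is the $r$-matrix (\ref{gauge}).

To check that it solves $\mathcal Y(r)=0$, put $s=\sigma_3\otimes\sigma_-$. The terms linear in $s$ cancel because $P_{ij}$ commutes with tensors symmetric in the places $i,j$. The quadratic terms cancel because $[s_{12},s_{13}]=0$ and $[s_{12},s_{23}]=2S^{(1)}=-[s_{32},s_{13}]$. For both $d=1$ and $d=2$, (L3) follows from $\tr L^2=2F$. The upper right entry of $L$ is $B$, so (L4) follows from (\ref{dub}) below. This completes the proof of part (i). Numerical $r$-matrices of the shape (\ref{gauge}) were found for other constrained flows by Qiao \cite{Q}.

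\section{Separability of the Hamilton-Jacobi equation}

Setting $\la=u_l$ in (\ref{F}) gives the separation relations $v_l^2=f(u_l)+h(u_l)/K(u_l)$. Equivalently, the points $(u_l,y_l)$ with $y_l=K(u_l)v_l$ lie on the curve
\begin{equation}\label{curve}
\Gamma_h:\qquad y^2=K(\la)\big(K(\la)f(\la)+h(\la)\big).
\end{equation}
With $R_l=R/(\la-u_l)$, Lagrange interpolation gives
\begin{equation}\label{Hc}
H_c=\sum_{l=1}^n\frac{c(R_l)}{R'(u_l)}\,K(u_l)\big(v_l^2-f(u_l)\big).
\end{equation}
By (\ref{can}), the Hamilton-Jacobi equation of every $H_c$ has the complete integral
\[
\sum_{l=1}^n\int^{u_l}\sqrt{f(\la)+h(\la)/K(\la)}\;d\la .
\]
We call $z$ \emph{regular} if the $u_l$ are distinct, differ from the $\la_j$, and have $y_l\ne0$. At such points $\det(\partial h_i/\partial v_l)\ne0$. Together with (\ref{inv}), this proves Liouville integrability for all $d$, $k$ and $N$.

Let $t$ be the time of $H_c$. By (\ref{Hc}),
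\begin{equation}\label{dub}
\dot u_l=\frac{2y_l\,c(R_l)}{R'(u_l)} .
\end{equation}
The forms $\theta_i=\sum_lu_l^i\,du_l/y_l$ therefore satisfy
\begin{equation}\label{abel}
\theta_i(\partial_t)=2c(\la^i)\quad(i<n),\qquad \theta_n(\partial_t)=2\chi,\qquad \chi\equiv c(\la^n-R).
\end{equation}
Note that $\chi$ is a polynomial in $z$.

From now on we assume $d\ge3$ and $n\ge2$. The right-hand side of (\ref{curve}) has degree $2n+d$. So a smooth $\Gamma_h$, which we take to be compactified, has genus $n+\lfloor(d-1)/2\rfloor>n$. Thus $\theta_n$, like $\theta_0,\dots,\theta_{n-1}$, is the pull-back under the Abel map of an invariant form on the Jacobian $J_h$. We need three properties of the motion. The first is the branching described in \cite{AbF}.

\begin{lemma}\label{branch}
There are a non-empty open set $\mathcal O\subset\C^{2n}$ and a closed path $\sigma$, based at $0$ in the $t$-plane, with the following property. Every solution $z(t)$ with $z(0)\in\mathcal O$ continues analytically along $\sigma$, and the resulting solution $\tilde z(t)$ has $\chi(\tilde z(t))\not\equiv\chi(z(t))$.
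\end{lemma}

\begin{proof}
Solutions along a compact path depend continuously on the initial data, so one such solution suffices. Fix $h$ with $\Gamma_h$ smooth. Put $u_1=\tau^{-2}$, so that $y_1$ is $\tau^{-2n-d}$ times a holomorphic function that does not vanish at $\tau=0$. At $\tau=0$ take distinct $u_2,\dots,u_n$ with $y_l\neq0$ and $c(R_1)\ne0$. This is possible because the monic polynomials of degree $n-1$ span the domain of $c$.

By (\ref{dub}), $dt/d\tau$ is $\tau^{d-1}$ times a non-vanishing holomorphic function of $(\tau,u_2,\dots,u_n)$, and $du_l/d\tau$ is holomorphic for $l\ge2$. Cauchy's theorem gives a solution with $t-t_*=\kappa\tau^d+\cdots$, $\kappa\ne0$. For small $\tau\ne0$ it consists of regular points. On it,
\[
\chi=u_1c(R_1)+O(1)=\kappa'(t-t_*)^{-2/d}+\cdots,\qquad\kappa'\ne0 .
\]
One turn around $t_*$ multiplies the leading term by $e^{-4\pi\ii/d}\ne1$. It remains to move the origin of $t$ to a point near $t_*$.
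\end{proof}

The second property follows from a monodromy argument of a standard type. We use the Picard-Lefschetz formula \cite{AGV} and basic facts on abelian varieties \cite{BL}.

\begin{lemma}\label{end}
For $h$ outside a set of measure zero, $\Gamma_h$ is smooth and $\End J_h=\Z$.
\end{lemma}

\begin{proof}
Write $Kf+h=W+h_0$. For generic $h_1$ the critical points of $W$ are simple and differ from the $\la_j$. Call these critical points and the $\la_j$ special points. The derivative with respect to $h_1$ of the value of $W$ at a special point is that point itself. So for generic $h_1$ the special values are pairwise distinct. This is where $n\ge2$ is used.

Join $-h_0$ to the special values by arcs which meet only at $-h_0$. The preimage of this star under $W$ is a deformation retract of $\C$, and hence a tree. Delete the lifts that end at non-special points. There remains a tree whose vertices are all the finite branch points of $\Gamma_h$, with one edge for each special point. The preimage of an edge in $\Gamma_h$ is a cycle $\delta$. The affine curve retracts onto the preimage of the tree, so these cycles span $H_1(\Gamma_h,\Z)$. Adjacent edges give cycles with intersection number $\langle\delta,\delta'\rangle=\pm1$.

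Let $-h_0$ go along one of the arcs, around its end, and back. The monodromy is then the transvection $T_\delta:\zeta\mapsto\zeta\pm\langle\zeta,\delta\rangle\delta$ if the special point is critical, and $T_\delta^2$ if it is some $\la_j$.

Consider the universal cover of the set of $h$ with smooth $\Gamma_h$. An endomorphism of the lattice $H_1$ defines an endomorphism of $J_h$ on an analytic subset of this cover. Discard the projections of those countably many subsets which are proper. For each remaining $h$, every $\varepsilon\in\End J_h$ stays an endomorphism along all paths. So the monodromy group acts on the lattice $\End J_h$ by conjugation. It preserves the positive definite Rosati form, and therefore acts through a finite group.

Thus $\varepsilon$ commutes with a positive power of each $T_\delta$, and hence with the map $\zeta\mapsto\langle\zeta,\delta\rangle\delta$. It follows that $\varepsilon\delta=\kappa_\delta\delta$ and $\langle\varepsilon\zeta,\delta\rangle=\kappa_\delta\langle\zeta,\delta\rangle$ for some number $\kappa_\delta$. Taking $\zeta=\delta'$ shows that $\kappa_\delta=\kappa_{\delta'}$ for adjacent edges. Since the tree is connected, $\varepsilon$ is a scalar.
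\end{proof}

The third property says that the two branches in Lemma \ref{branch} are algebraically independent. Its proof uses the method of Ax \cite{Ax}. We write $\C(z)$ for the field of germs generated by the components of a solution $z(t)$.

\begin{lemma}\label{indep}
Let $z(t)$ and $\tilde z(t)$ be solutions with the same $h$, where $\Gamma_h$ is smooth and $\End J_h=\Z$. Suppose that both are regular for generic $t$ and that $\chi(z(t))\not\equiv\chi(\tilde z(t))$. Then any function algebraic over both $\C(z)$ and $\C(\tilde z)$ is constant.
\end{lemma}

\begin{proof}
We work on a small disc where both solutions are regular. By (\ref{uv}) and (\ref{curve}), $\C(z)$ has the same algebraic closure as $\C(u_1,\dots,u_n)$, and similarly for $\tilde z$. Suppose that a non-constant function is algebraic over both fields. Then the field $\mathcal K$ generated by all $u_l,y_l,\tilde u_l,\tilde y_l$ has transcendence degree at most $2n-1$. It is the function field of the Zariski closure $\mathcal V\subset\Gamma_h^{2n}$ of the pair of trajectories. By (\ref{dub}) it is stable under $\partial_t$, and its field of constants is $\C$.

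The $2n$ forms $\theta_i,\tilde\theta_i$ with $i<n$ are thus linearly dependent over $\mathcal K$ on $\mathcal V$. They are closed and, by (\ref{abel}), constant on $\partial_t$. So their Lie derivatives along $\partial_t$ vanish. Take a relation with the fewest terms, normalized so that one coefficient is $1$. Its Lie derivative is a shorter relation, so all its coefficients are constant.

Hence a non-zero invariant form on $J_h\times J_h$ vanishes on the Abel image of $\mathcal V$. It then vanishes on the abelian subvariety generated by the differences of points of this image, and that subvariety is therefore proper. Since $\End J_h=\Z$, the Jacobian is simple, and every proper abelian subvariety of $J_h\times J_h$ is annihilated by a map $(\zeta,\tilde\zeta)\mapsto p\zeta+\tilde p\tilde\zeta$ with integers $(p,\tilde p)\ne(0,0)$. Consequently
\[
p\,\theta_i+\tilde p\,\tilde\theta_i=0\quad\text{on }\mathcal V,\qquad i=0,\dots,n .
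\]
Evaluate these forms on $\partial_t$ by means of (\ref{abel}). As $c\ne0$, the cases $i<n$ give $p+\tilde p=0$. The case $i=n$ then gives $\chi(z(t))\equiv\chi(\tilde z(t))$, a contradiction.
\end{proof}

\section{Non-existence of a numerical $r$-matrix for $d\ge3$}

We first show that a Lax matrix with a numerical $r$-matrix can branch only by constant conjugations. The idea goes back to the factorization method \cite{STS}. Since $r$ may be degenerate, we work directly with an operator Riccati equation.

\begin{lemma}\label{mono}
Let $(L,r)$ satisfy {\rm(\ref{rb})} and $\mathcal Y(r)=0$, with $r$ independent of $z$. Let $\overline D$ be a closed disc. Suppose that $(\la-\mu)r$ is holomorphic near $\overline D\times\overline D$ and that $L$ is holomorphic near $\overline D\times\{z_0\}$. Suppose also that, near $z_0$, $H_c$ is a holomorphic function of finitely many $I_a=\tr L(\nu_a)^{s_a}$ with $\nu_a$ inside $\overline D$. Let $z(t)$ be the solution with $z(0)=z_0$.

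Then there is a closed discrete set $\Sigma\subset\C$, not containing $0$, with the following property. For each $\la\in\partial D$, the germ $L(\la;z(t))$ continues along every closed path in $\C\setminus\Sigma$ based at $0$. It returns as $\gamma^{-1}L(\la;z(t))\gamma$, with $\gamma$ independent of $t$.
\end{lemma}

\begin{proof}
We take $\overline D$ centred at $0$. Regard $r$ as an operator on matrices,
\[
\rho(\la,\mu)\eta=\tr_2\big(r_{12}(\la,\mu)\eta_2\big),\qquad
\rho(\la,\mu)=\frac{T(\mu)}{\la-\mu}+\rho_0(\la,\mu),
\]
with $T$ and $\rho_0$ holomorphic. Multiply $\mathcal Y(r)=0$ by $\zeta_2\eta_3$ and take the traces over the second and third spaces. This gives
\begin{equation}\label{opyb}
[\rho(\la,\mu)\zeta,\rho(\la,\nu)\eta]=\rho(\la,\mu)[\zeta,\rho(\mu,\nu)\eta]+\rho(\la,\nu)[\rho(\nu,\mu)\zeta,\eta].
\end{equation}
By (\ref{rb}), the equation of motion is
\begin{equation}\label{lax}
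\dot L=[X,L],\qquad X(\la)=\sum_a\rho(\la,\nu_a)\eta_a,\qquad \eta_a=\kappa_aL(\nu_a)^{s_a-1},
\end{equation}
where $\kappa_a=s_a\,\partial H_c/\partial I_a$. The $I_a$ are conserved by (\ref{lax}), so the $\kappa_a$ are constant along the solution. Hence
\[
Y(\la)=\sum_a\frac{\kappa_aL(\la)^{s_a-1}}{\la-\nu_a}\qquad\text{satisfies}\qquad\dot Y=[X,Y].
\]
Summing (\ref{opyb}) over $(\nu,\eta)=(\nu_a,\eta_a)$, we obtain
\begin{equation}\label{key}
\ad X(\la)\,\rho(\la,\mu)-\rho(\la,\mu)\ad X(\mu)=\sum_a\rho(\la,\nu_a)\,\ad\eta_a\;\rho(\nu_a,\mu).
\end{equation}
The right-hand side has no pole along $\la=\mu$. Therefore $\ad X(\mu)$ commutes with $T(\mu)$.

Let $\mathcal W$ be the Banach algebra of absolutely convergent matrix Laurent series on $\partial D$. Let $\Pi_+$ and $\Pi_-$ be the projections onto the non-negative and the negative powers. For $V\in\mathcal W$, let $\cR V$ be the boundary value from outside of
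\[
\frac1{2\pi\ii}\oint_{\partial D}\rho(\la,\mu)V(\mu)\,d\mu .
\]
Then $\cR=\Pi_-T+\cR_0$, where $\cR_0$ has the holomorphic kernel $\rho_0$ and is compact. The boundary value of the same integral from inside is $(\cR-T)V$. Taking residues at the $\nu_a$, we find $X=\cR Y$. Now apply (\ref{key}) to $V(\mu)$ and integrate over $\partial D$, with $\la$ outside. Again by residues, we get
\begin{equation}\label{comm}
[\ad X,\cR]=\cR\,\ad Y\,(\cR-T).
\end{equation}

For small $t$ define $G(t)\in\mathcal W$ by $\dot G=-GX$, $G(0)=I$. Then
\[
GLG^{-1}=L(0),\qquad GYG^{-1}=Y(0),\qquad \Ad G\;T\,\Ad G^{-1}=T .
\]
Put $\alpha=\ad Y(0)$ and $\cR_t=\Ad G\;\cR\,\Ad G^{-1}$. By (\ref{comm}), $\cR_t$ obeys a Riccati equation with constant coefficients,
\[
\dot\cR_t=-\cR_t\,\alpha\,(\cR_t-T),\qquad \cR_{t=0}=\cR .
\]
Its solution is $\cR_t=\cR\,\Phi(t)^{-1}$, where $\dot\Phi=\alpha\cR-\alpha T\Phi$ and $\Phi(0)=1$. Explicitly,
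\[
\Phi(t)=e^{-t\alpha T}+\int_0^te^{-s\alpha T}ds\;\alpha\cR ,
\]
which is an entire function of $t$.

The commutator of $\Pi_\pm$ with a multiplication operator is compact. Indeed, it has finite rank for Laurent polynomials, and these are dense. Modulo compact operators we thus have $\alpha\cR\equiv\alpha T\Pi_-$ and
\[
\Phi(t)\equiv e^{-t\alpha T}\Pi_++\Pi_-,
\]
and the last operator has the inverse $e^{t\alpha T}\Pi_++\Pi_-$ modulo compact operators. So $\Phi(t)$ is Fredholm for every $t$. By the analytic Fredholm theorem \cite[Ch.~XI]{GGK}, a holomorphic family of Fredholm operators on a connected domain which is invertible at one point is invertible outside a closed discrete set. Call this set $\Sigma$.

Finally, $GXG^{-1}=\cR_tY(0)$. For each $\la\in\partial D$, the matrix $G(t,\la)$ therefore solves the linear equation
\[
\dot G=-\big(\cR\,\Phi(t)^{-1}Y(0)\big)(\la)\;G ,
\]
whose coefficient is single-valued and holomorphic on $\C\setminus\Sigma$. Along a closed path $G$ returns as $G\gamma$. So $L=G^{-1}L(0)G$ returns as $\gamma^{-1}L\gamma$.
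\end{proof}

We can now prove part (ii) of the Theorem. Suppose that $(L,r)$ satisfies (L1)--(L4). Let $\Delta(\la,z)$ be the product of the leading coefficients and the discriminants of irreducible polynomial equations for the entries of $L$. Choose $\la_0\in D$ such that $\Delta(\la_0,\cdot)\not\equiv0$ and such that $(\la-\mu)r$ is holomorphic near $(\la_0,\la_0)$. Join the ball of (L1) to the set $\mathcal O$ of Lemma \ref{branch} by a path on which $\Delta(\la_0,z)\ne0$. Replace $D$ by a disc around $\la_0$ so small that $\Delta\neq0$ on the product of $\overline D$ with the path, and that $(\la-\mu)r$ is holomorphic near $\overline D\times\overline D$.

Shrinking $D$ preserves (L3). Indeed, a tangent vector that annihilates all $\tr L(\nu)^s$ for $\nu$ in the small disc does so on the original disc, by analyticity. Choose a maximal independent family $I_1,I_2,\dots$ of these invariants, so that $dH_c\wedge dI_1\wedge dI_2\wedge\cdots=0$. Now continue $L$ along the path. This identity, the independence of the $I_a$, the relation (\ref{rb}) and (L4) all persist, and $r$ does not change.

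We may therefore pick a regular point $z_0\in\mathcal O$ such that
\begin{itemize}
\item the hypotheses of Lemma \ref{mono} hold at $z_0$, and $\Delta\ne0$ on $\overline D\times\{z_0\}$;
\item $\Gamma_h$ is smooth and $\End J_h=\Z$ for $h=h(z_0)$;
\item $\{L(\la),H_c\}(z_0)$ is not identically zero in $\la$.
\end{itemize}
The second requirement can be met by Lemma \ref{end}, because $z\mapsto h$ is a submersion at regular points. By the third, there are $\la_*\in\partial D$ and an entry $\ell(t)$ of $L(\la_*;z(t))$ which is not constant. All entries of this matrix are algebraic over $\C(z)$.

Deform the path $\sigma$ of Lemma \ref{branch} slightly so that it avoids $\Sigma$. Continue $z(t)$ and $\ell(t)$ along it, and call the results $\tilde z(t)$ and $\tilde\ell(t)$. The solution $\tilde z$ has the same $h$ and is regular for generic $t$. The function $\tilde\ell$ is not constant. It is algebraic over $\C(\tilde z)$, since the polynomial equation for $\ell$ continues along $\sigma$.

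On the other hand, by Lemma \ref{mono}, $\tilde\ell$ is a linear combination with constant coefficients of the entries of $L(\la_*;z(t))$. So it is also algebraic over $\C(z)$. Since $\chi(\tilde z(t))\not\equiv\chi(z(t))$, this contradicts Lemma \ref{indep}. This completes the proof of the Theorem.

\medskip
The proof gives two further statements. First, the bracket and the Hamiltonian enter only through (\ref{lax}). Part (ii) therefore holds for any rational Poisson bracket and rational Hamiltonian generating the same vector field, so a change of Hamiltonian structure does not help. Second, it holds with the quadratic bracket $\{L_1(\la),L_2(\mu)\}=[r_{12}(\la,\mu),L_1(\la)L_2(\mu)]$ in place of (\ref{rb}). One only has to replace $L^{s_a-1}$ by $L^{s_a}$ in $\eta_a$ and $Y$.

For $k=0$ the Hamiltonian $H$ is $\frac12\langle\Psi_2,\Psi_2\rangle$ plus a polynomial potential of degree $2d+2$ which separates in elliptic coordinates. These are natural systems of the class studied in \cite{EEKT}. For $N\ge2$ they have a numerical Lax representation exactly when the degree of the potential is at most six.

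The condition $n\ge2$ cannot be omitted. For $(d,k,N)=(4,1,0)$ and $f=-\la^6$ we have $H=-(v_1^2+u_1^6)$. A complex canonical rescaling turns this into a multiple of $\frac12\psi_{21}^2+\frac18\psi_{11}^6$. The latter is the JM Hamiltonian with $k=0$, $N=1$, $\la_1=0$, $f=-\la^2$, to which part (i) applies.

Nor can the algebraicity in (L1) be omitted. Take a local holomorphic function $\vartheta$ with $\{\vartheta,H_c\}=1$. Then
\[
L=\begin{pmatrix}\vartheta&1\\ H_c-\vartheta^2&-\vartheta\end{pmatrix},\qquad r=-\sigma_-\otimes\sigma_-
\]
satisfy all the other conditions, for every $d$.

\end{document}
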